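\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
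\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Abs}[1]{\Bigl\lvert #1\Bigr\rvert}

\title{The sharp form of the shifted stochastic sewing lemma\\
and an application to fractional stable calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shifted stochastic sewing lemma of Matsuda and Perkowski derives the
convergence in $L_m$, $m\ge2$, of sums $\sum_{[s,t]\in\pi}A_{s,t}$ from power
bounds on the defect $\delta A_{s,u,t}$ and on its conditional expectations
given the past before $s$. We replace the powers by an arbitrary monotone
modulus, allow every $m\in[1,\infty)$, and determine the worst possible error of
the sums up to absolute constants. In particular, the sums converge for all
germs with a given modulus if and only if an explicit Dini integral is finite.
For power moduli we obtain the exact range of exponents, which is strictly
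larger than the one stated by Matsuda and Perkowski, and the exact rate of
convergence. The upper bound extends to controls, to germs that are not adapted,
and to Banach spaces of non-trivial martingale type. As an application we
integrate bounded measurable functions along linear fractional stable motions
throughout the long memory regime.
\end{abstract}

\tableofcontents

\section{Introduction and the main theorem}

Many integrals are constructed from a family $(A_{s,t})_{0\le s\le t\le T}$ of
local approximations, as limits of the Riemann sums
\begin{equation}\label{eq:sums}
  A^\pi_\tau:=\sum_{[s,t]\in\pi,\ t\le\tau}A_{s,t},\qquad \tau\in\pi,
\end{equation}
along partitions $\pi$ whose mesh $\abs\pi$ tends to zero. Sewing lemmas reduce
the existence of the limit to estimates of the defect
\[
  \delta A_{s,u,t}:=A_{s,t}-A_{s,u}-A_{u,t}.
\]
In the deterministic lemma of Gubinelli \cite{Gub} and of Feyel and de La
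Pradelle \cite{FP}, the defect is $O((t-s)^\beta)$ with $\beta>1$. Feyel, de La
Pradelle and Mokobodzki \cite{FPM} allowed any non-decreasing bound
$\omega(t-s)$ with $\int_0\omega(h)h^{-2}\dd h<\infty$.

For random $A$, L\^e \cite{Le20} discovered that any $\beta>\frac12$ suffices,
provided that the conditional expectation of $\delta A_{s,u,t}$ given $\cF_s$
has an exponent larger than $1$. Gerencs\'er \cite{Ger} moved the conditioning
back by a fixed multiple of $t-s$. Matsuda and Perkowski
\cite[Theorem~1.1]{MP} then made the time of conditioning a free variable, which
lets one exploit the decay of memory. Writing $\E_v:=\E[\,\cdot\,\vert\cF_v]$,
their hypotheses are that $A_{s,t}$ is $\cF_t$-measurable and that
\begin{equation}\label{eq:MP}
\begin{aligned}
  \norm{\E_v\delta A_{s,u,t}}_m&\le\Gamma_1(s-v)^{-\alpha}(t-s)^{\beta_1}
  \quad\text{if } v<s\text{ and }M(t-s)\le s-v,\\
  \norm{\delta A_{s,u,t}}_m&\le\Gamma_2(t-s)^{\beta_2}.
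\end{aligned}
\end{equation}
They prove that the sums \eqref{eq:sums} converge in $L_m$, at an unspecified
polynomial rate, if
\begin{equation}\label{eq:MPrange}
  m\ge2,\qquad\beta_1>1,\qquad\beta_2>\tfrac12,\qquad\beta_1-\alpha>\tfrac12 .
\end{equation}

It is natural to ask how much decay of memory is really needed, what happens on
the boundary of \eqref{eq:MPrange}, what the true rate is, and whether second
moments are necessary. These questions are special cases of a single one: given
an arbitrary bound on $\E_v\delta A_{s,u,t}$ in terms of the length $t-s$ and
the lag $s-v$, how large can the error of a Riemann sum be? We answer this
question up to absolute constants.

Fix $m\in[1,\infty)$, a filtration $(\cF_t)_{t\in[0,T]}$ and a separable Hilbert
space $V$, for instance $\R^d$. A \emph{germ} is a family
$(A_{s,t})_{0\le s\le t\le T}$ in $L_m(\PP;V)$ with $A_{s,s}=0$. It is
\emph{adapted} if every $A_{s,t}$ is $\cF_t$-measurable.

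\begin{definition}
A \emph{modulus} is a function $\omega\colon(0,T]\times[0,\infty)\to[0,\infty)$
that is non-decreasing in its first and non-increasing in its second variable.
A germ \emph{has modulus $\omega$} if, for all $0\le s<u<t\le T$ and
$0\le v<s$,
\[
  \norm{\delta A_{s,u,t}}_m\le\omega(t-s,0),\qquad
  \norm{\E_v\delta A_{s,u,t}}_m\le\omega(t-s,s-v).
\]
\end{definition}

No continuity or doubling property of $\omega$ is assumed. The answer turns out
to be the deterministic one, applied to an average of $\omega$ over the lag. For
$x>0$ put
\[
  \theta(x):=
  \begin{cases}
    \min\{1,x^{1-1/m}\},&1\le m\le2,\\
    \min\{1,\sqrt{(m-1)x}\},&m\ge2,
  \end{cases}
\]
and, for $h,\eta\in(0,T]$,
\begin{align}
  \bar\omega_T(h)&:=\theta(h/T)\,\omega(h,0)
     +\int_h^T\omega(h,r)\,\mathrm{d}_r\theta(r/T),\label{eq:baromega}\\
  \Phi_T(\eta)&:=T\int_0^\infty\frac{\bar\omega_T(h\wedge\eta)}{h^2}\dd h .
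  \label{eq:Phi}
\end{align}
The function $\Phi_T$ is finite exactly when
\begin{equation}\label{eq:Dini}\tag{D}
  \int_0^T\frac{\bar\omega_T(h)}{h^2}\dd h<\infty,
\end{equation}
and then $\Phi_T(0+)=0$. If $m>1$ and $p:=\min\{m,2\}$, condition
\eqref{eq:Dini} is equivalent to
\begin{equation}\label{eq:explicit}
  \int_0^T\frac{\omega(h,0)}{h^{1+1/p}}\dd h
  +\int_0^T\!\!\int_h^T\frac{\omega(h,r)}{h^2\,r^{1/p}}\dd r\dd h<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C\in(0,\infty)$ such that the following holds
for every $m\in[1,\infty)$, every $T>0$ and every modulus $\omega$.
\begin{itemize}
\item[(a)] Assume \eqref{eq:Dini}, and let $A$ be an adapted germ with modulus
$\omega$. For each $t\in[0,T]$, the sums $A^\pi_t$ over partitions of $[0,t]$
converge in $L_m$, as $\abs\pi\to0$, to an $\cF_t$-measurable limit $\cA_t$. For
every partition $\pi$ of $[0,T]$,
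\begin{equation}\label{eq:upper}
  \Norm{\max_{t\in\pi}\abs{\cA_t-A^\pi_t}}_m\le C\,\Phi_T(\abs\pi).
\end{equation}
For $0\le s<t\le T$ and $0\le v<s$,
\begin{align}
  \norm{\cA_t-\cA_s-A_{s,t}}_m&\le C\,\Phi_{t-s}(t-s),\label{eq:local}\\
  \norm{\E_v[\cA_t-\cA_s-A_{s,t}]}_m
  &\le C(t-s)\int_0^\infty\frac{\omega(h\wedge(t-s),s-v)}{h^2}\dd h .
  \label{eq:localcond}
\end{align}
Any adapted process that starts from $0$ and satisfies \eqref{eq:local} and
\eqref{eq:localcond}, with any constant, is a modification of $\cA$.
\item[(b)] Assume \eqref{eq:Dini}, and let $\eta\in(0,T]$. On a suitable
filtered probability space there is a real adapted germ with modulus $\omega$
such that, for some partition $\pi$ with $\abs\pi=\eta$,
\[
  \norm{\cA_T-A^\pi_T}_m\ge c\,\Phi_T(\eta).
\]
\item[(c)] If \eqref{eq:Dini} fails, then on a suitable filtered probability
space there is a real adapted germ with modulus $\omega$ whose Riemann sums
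along the dyadic partitions of $[0,T]$ are not bounded in probability.
\end{itemize}
\end{theorem}

For the hypotheses \eqref{eq:MP} we obtain a complete description.

\begin{corollary}\label{cor:power}
Let $m\in(1,\infty)$, $p:=\min\{m,2\}$ and $q:=p/(p-1)$. Let
$\Gamma_1,\Gamma_2>0$ and $M,\alpha,\beta_1,\beta_2\ge0$. The Riemann sums of
all adapted germs satisfying \eqref{eq:MP} converge in $L_m$ if and only if
either $\beta_2>1$ or
\begin{equation}\label{eq:range}
  \beta_1>1,\qquad\beta_2>\tfrac1p,\qquad
  \beta_1-\beta_2>q\alpha(1-\beta_2).
\end{equation}
If \eqref{eq:range} holds and $\beta_1>\beta_2$, the worst error at mesh
$\eta\to0$ has the exact order $\eta^\zeta$, where
\[
  \zeta:=\min\Bigl\{\beta_1-1,\ \beta_2-\frac1p,\
  \beta_2-1+\frac{\beta_1-\beta_2}{q\alpha}\Bigr\}
\]
(the last entry is $+\infty$ if $\alpha=0$). The only exception is the case
$\alpha=1/q$, $\beta_1\le\beta_2+1/q$, in which the order is
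$\eta^\zeta\log(1/\eta)$.
\end{corollary}

\begin{remark}
Let $m\ge2$. Under \eqref{eq:MP} and \eqref{eq:MPrange}, the right side of
\eqref{eq:local} is
\[
  \lesssim_{\alpha,\beta_1,\beta_2,M}\sqrt m\,
  \bigl(\Gamma_1(t-s)^{\beta_1-\alpha}+\Gamma_2(t-s)^{\beta_2}\bigr),
\]
and that of \eqref{eq:localcond} is
$\lesssim_{\beta_1}\Gamma_1(s-v)^{-\alpha}(t-s)^{\beta_1}$ for
$M(t-s)\le s-v$. These are the estimates of \cite[Theorem~1.1]{MP}, with
$\sqrt m$ in place of the Burkholder--Davis--Gundy constant.

The range \eqref{eq:range} is strictly larger than \eqref{eq:MPrange}. For
example, it contains $\alpha=\beta_1=2$, $\beta_2=\frac34$, where
$\beta_1-\alpha=0$. This is consistent with the counterexample in
\cite[Remark~1.2]{MP}, in which $\beta_2$ and $\beta_1-\alpha$ are both equal to
$\frac12$. For $m\ge2$, mere convergence under \eqref{eq:range} can also be
deduced from \cite{MP} by taking a geometric mean of the two bounds in
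\eqref{eq:MP}. That argument does not give necessity, the exact rate, the case
$m<2$ or the borderline moduli of the next remark.
\end{remark}

\begin{remark}
Let $T=1$, $m\ge2$, $\kappa\ge0$ and
$\omega(h,r)=h^{1/2}\log^{-\kappa}(e/h)\min\{1,(h/r)^\alpha\}$. By
\eqref{eq:explicit}, sewing is possible for $\alpha>\frac12$ if and only if
$\kappa>1$, and for $\alpha=\frac12$ if and only if $\kappa>2$.
\end{remark}

\begin{remark}
Parts (b) and (c) concern the class of all germs with a given modulus. An
individual germ may converge for reasons that its modulus does not record. We
also make no claim of optimality for bounds that depend on the position of
$[s,t]$, such as those of Theorem~\ref{thm:general} below.
\end{remark}

Several other variants of the stochastic sewing lemma are available; see
\cite{But} for a survey. With conditioning at time $s$, L\^e \cite{Le23} treats
controls, Banach spaces and $1<m<2$, Friz, Hocquet and L\^e \cite{FHL} treat
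mixed moments and uniform convergence in time, Athreya, Butkovsky, L\^e and
Mytnik \cite{ABLM} treat a critical exponent, and Chen, Hao and Zhang \cite{CHZ}
use particular logarithmic moduli. With a shift proportional to $t-s$, there is
a version with conditional norms \cite{BDG} and a deterministic version with
controls \cite{AGRT}. Matsuda and Mayorcas \cite{MM} point out that equations
with time-dependent coefficients should call for a shifted stochastic lemma with
controls; Theorem~\ref{thm:general} is such a lemma. We are not aware of an
earlier necessary and sufficient condition, or of a matching lower bound, for
general moduli.

Part (a) is proved in Section~\ref{sec:upper}, and parts (b) and (c) in
Section~\ref{sec:lower}. The main point of the lower bound is to make the
contributions of all lengths and all lags add up linearly, although they are
built from centered random variables. In Section~\ref{sec:stable} we use the
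range $m<2$ to construct $\int f(X)\cdot\mathrm dX$ for a linear fractional
stable motion $X$ and a bounded measurable $f$. Appendix~\ref{app} contains the
routine computations, including the proof of Corollary~\ref{cor:power}.

\subsubsection*{Notation}
We write $\norm\cdot_m$ for the norm of $L_m(\PP)$ and $X_{s,t}:=X_t-X_s$ for
the increments of a process $X$. A partition is identified with the set of its
points. The letter $C$ denotes absolute constants, which may change from line to
line, while $\lesssim$ and $\asymp$ hide constants that depend on parameters.

Put $q:=\max\{2,\frac m{m-1}\}\in[2,\infty]$ and $\mu:=\max\{1,m-1\}$, so that
$\theta(x)=\min\{1,(\mu x)^{1/q}\}$. Let $\rho$ be an auxiliary random variable
in $[0,1]$ with $\bP(\rho\le x)=\theta(x)$ for $x>0$; if $m=1$, then $\rho=0$.
With $\omega^*(h,r):=\omega(h,r\ind_{\{r>h\}})$ we have
\[
  \bar\omega_T(h)=\bE\,\omega^*(h,T\rho).
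\]
In particular, $\bar\omega_T$ is non-decreasing, and therefore
\begin{equation}\label{eq:dyadic}
  \tfrac12\Phi_T(\eta)\le T\sum_{k\ge0}\frac{\bar\omega_T(2^{-k}\eta)}{2^{-k}\eta}
  \le2\Phi_T(\eta).
\end{equation}
The integral of a non-increasing function $\psi\ge0$ against a measure on
$[0,\infty)$ is monotone in the distribution function of that measure. Since
$\theta(\lambda x)\le\sqrt\lambda\,\theta(x)$ for $\lambda\ge1$, and
$\theta(x)\theta(y)\le\theta(\mu xy)\le\mu\,\theta(xy)$, it follows that
\begin{equation}\label{eq:dilation}
  \bE\psi(\rho/\lambda)\le\sqrt\lambda\,\bE\psi(\rho),\qquad
  \theta(\tau/T)\,\bar\omega_\tau(h)\le\mu\,\bar\omega_T(h)\quad(h\le\tau\le T).
\end{equation}
The first inequality shows that, for $m\ge2$, the function $\bar\omega_T$ lies
between its value for $m=2$ and $\sqrt{m-1}$ times that value; this gives
\eqref{eq:explicit}. The second inequality, together with
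$\theta(r/T)\omega(h,r)\le\bar\omega_T(h)$, shows that the right sides of
\eqref{eq:local} and \eqref{eq:localcond} are finite under \eqref{eq:Dini}.

\section{Proof of the main theorem: convergence}\label{sec:upper}

We prove the upper bound in a more general setting, which takes little extra
work. By a \emph{control} we mean a continuous function $w$ on
$\{0\le s\le t\le T\}$ with $w(s,u)+w(u,t)\le w(s,t)$, $w(s,s)=0$, and
$w(s,t)>0$ for $s<t$. We put $T_w:=w(0,T)$ and
$\abs\pi_w:=\max_{[s,t]\in\pi}w(s,t)$.

\begin{theorem}\label{thm:general}
Let $w$ be a control and $\omega$ a modulus on $(0,T_w]\times[0,\infty)$. Let
$A$ be a germ, not necessarily adapted, such that for all $s<u<t$
\begin{align*}
  \norm{\delta A_{s,u,t}}_m&\le\omega(w(s,t),0),\\
  \norm{\E_v\delta A_{s,u,t}}_m&\le\omega(w(s,t),w(v,s))&&(0\le v<s),\\
  \norm{\delta A_{s,u,t}-\E_v\delta A_{s,u,t}}_m&\le\omega(w(s,t),w(t,v))
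  &&(t<v\le T).
\end{align*}
Then, for all partitions $\pi\subset\pi'$ of $[0,T]$,
\[
  \Norm{\max_{t\in\pi}\abs{A^{\pi'}_t-A^\pi_t}}_m\le C\,\Phi_{T_w}(\abs\pi_w).
\]
In particular, the Riemann sums converge in $L_m$ if $\Phi_{T_w}$ is finite.
\end{theorem}

The function $\theta$ enters through the following martingale inequality. For
$m\ge2$ it goes back to Pinelis \cite{Pin} and Rio \cite{Rio}. A proof is
included in Appendix~\ref{app}.

\begin{lemma}\label{lem:martingale}
Let $x\ge1$ and $n\le x$. Let $d_1,\dots,d_n$ be $V$-valued and adapted to a
filtration $(\cG_i)$, with $\norm{d_i}_m\le a$ for all $i$ and
$\E[d_i\vert\cG_{i-1}]=0$ for $i\ge2$. Then
\[
  \Norm{\max_{j\le n}\Abs{\sum_{i\le j}d_i}}_m\le2x\,\theta(1/x)\,a .
\]
\end{lemma}

The next lemma is a maximal inequality for mixingales, in the tradition of
McLeish \cite{McL}, Maxwell and Woodroofe \cite{MW} and Peligrad, Utev and Wu
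\cite{PUW}. A decomposition over geometrically growing lags also appears in
\cite[Appendix~A]{MP}. To obtain absolute constants, we choose the lags so that
$\theta$ roughly doubles from one to the next, and we stop when $\theta$
saturates.

\begin{lemma}\label{lem:mixingale}
Let $\cG_0\subset\dots\subset\cG_n$ be $\sigma$-algebras. Put
$E_j:=\E[\,\cdot\,\vert\cG_j]$ for $0\le j\le n$, $E_j:=0$ for $j<0$, and
$E_j:=\mathrm{id}$ for $j>n$. Let $\psi\colon[0,\infty)\to[0,\infty)$ be
non-increasing and constant on $[0,1]$. Suppose that $X_1,\dots,X_n$ satisfy,
for all integers $k\ge1$,
\[
  \norm{X_i}_m\le\psi(0),\qquad\norm{E_{i-k}X_i}_m\le\psi(k),\qquad
  \norm{X_i-E_{i+k}X_i}_m\le\psi(k).
\]
Then, for every real $N\ge n$,
\[
  \Norm{\max_{j\le n}\Abs{\sum_{i\le j}X_i}}_m\le CN\,\bE\psi(N\rho).
\]
\end{lemma}

\begin{proof}
If $\theta(1/N)=1$, then $N\rho\le1$ and the triangle inequality suffices.
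Otherwise $q<\infty$ and $\mu<N$. Let $\Lambda:=\lceil2^q\rceil$, let $K\ge0$ be
the largest integer with $\mu\Lambda^K\le N$, and put
$\theta_k:=\theta(\Lambda^k/N)$. Since $2\le\Lambda^{1/q}\le3$,
\begin{equation}\label{eq:thetak}
  2\theta_{k-1}\le\theta_k\le3\theta_{k-1}\quad(1\le k\le K),\qquad
  \theta_K\ge\tfrac13 .
\end{equation}

Fix $k\in\{0,\dots,K\}$ and write $\ell:=\Lambda^k$. Divide $\{1,\dots,n\}$ into
the blocks $I_b:=\{i\le n: b\ell<i\le(b+1)\ell\}$, $b\ge0$, and define
\[
  X^k_i:=(E_{(b+2)\ell}-E_{(b-1)\ell})X_i,\qquad i\in I_b .
\]
The window $[(b-1)\ell,(b+2)\ell]$ contains $[i-\ell,i+\ell]$, and so
$\norm{X_i-X^k_i}_m\le2\psi(\Lambda^k)$. Put $Y^0_i:=X^0_i$ and
$Y^k_i:=X^k_i-X^{k-1}_i$ for $k\ge1$. Then $\norm{Y^k_i}_m\le a_k$, where
\[
  a_0:=2\psi(0),\qquad a_k:=4\psi(\Lambda^{k-1})\quad(k\ge1).
\]
The window of $i$ at level $k-1$ lies inside its window at level $k$. Hence
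\[
  E_{(b+2)\ell}Y^k_i=Y^k_i,\qquad E_{(b-1)\ell}Y^k_i=0\qquad(i\in I_b).
\]
Consequently the block sums $\sum_{i\in I_b}Y^k_i$, with $b$ in a fixed residue
class modulo $3$, satisfy the hypotheses of Lemma~\ref{lem:martingale} with
$a=\ell a_k$. With $x:=N/\ell\ge1$, each class contains at most
$\lceil x/3\rceil\le x$ non-empty blocks, and there are at most $2x$ in total.

A partial sum of the $Y^k_i$ consists of complete blocks and at most one
incomplete block. The latter is bounded by $\max_b\sum_{i\in I_b}\abs{Y^k_i}$,
whose norm is at most $(2x)^{1/m}\ell a_k$. As $x^{1/m}\le x\theta(1/x)$, we get
\[
  \Norm{\max_j\Abs{\sum_{i\le j}Y^k_i}}_m
  \le(6+2)\,x\theta(1/x)\,\ell a_k=8N\theta_ka_k .
\]
Now write $X_i=\sum_{k=0}^KY^k_i+(X_i-X^K_i)$, and use \eqref{eq:thetak} and
$\psi(0)=\psi(1)$:
\[
  \Norm{\max_j\Abs{\sum_{i\le j}X_i}}_m
  \le8N\sum_{k=0}^K\theta_ka_k+2N\psi(\Lambda^K)
  \le CN\sum_{k=0}^K\theta_k\psi(\Lambda^k).
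\]
Finally, $\theta_0=\bP(N\rho\le1)$, and
$\theta_k\le2(\theta_k-\theta_{k-1})=2\bP(\Lambda^{k-1}<N\rho\le\Lambda^k)$ for
$1\le k\le K$. So the last sum is at most $2\bE\psi(N\rho)$.
\end{proof}

For $h\in(0,T_w]$, the \emph{$h$-grid} is the partition $0=g_0<\dots<g_n=T$ with
$w(g_{j-1},g_j)=h$ for $j<n$ and $w(g_{n-1},g_n)\le h$. Its \emph{cells} are the
intervals $[g_{j-1},g_j)$, and those with $j<n$ are called \emph{full}.
Superadditivity gives $n\le2T_w/h$.

\begin{lemma}\label{lem:scale}
Let $h\in(0,T_w]$ and let $\phi\colon[0,\infty)\to[0,\infty)$ be non-increasing.
For each $j\le n$, let $[s_j,t_j]$ be an interval that meets the $j$th cell of
the $h$-grid and has $w(s_j,t_j)\le h$. Suppose that $\norm{X_j}_m\le\phi(0)$
and
\[
  \norm{\E_vX_j}_m\le\phi(w(v,s_j))\quad(v<s_j),\qquad
  \norm{X_j-\E_vX_j}_m\le\phi(w(t_j,v))\quad(v>t_j).
\]
Then, with $\phi^*(r):=\phi(r\ind_{\{r>h\}})$,
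\[
  \Norm{\max_{j\le n}\Abs{\sum_{i\le j}X_i}}_m
  \le C\,\frac{T_w}h\,\bE\phi^*(T_w\rho).
\]
\end{lemma}

\begin{proof}
The interval $[s_j,t_j]$ cannot strictly contain the closure of a full cell.
Hence $s_j\ge g_{j-2}$ if $j\ge2$, and $t_j\le g_{j+1}$ if $j<n$. For $k\ge5$,
superadditivity shows that $w(g_{j-k},s_j)$ (if $j-k\ge0$) and $w(t_j,g_{j+k})$
(if $j+k\le n$) are at least $(k-2)h\ge kh/4>h$. For $k\le4$ we use the trivial
bound $2\phi(0)$. Thus Lemma~\ref{lem:mixingale} applies with
$\cG_j:=\cF_{g_j}$, $\psi(x):=2\phi^*(xh/4)$ and $N:=2T_w/h$. Since
$\psi(N\rho)=2\phi^*(T_w\rho/2)$, the claim follows from \eqref{eq:dilation}.
\end{proof}

It remains to sort the points of a refinement by scale. The following lemma is a
variant of the dyadic allocation of Yaskov \cite{Yas} and L\^e
\cite[Lemma~2.14]{Le20}. We use one grid for the whole of $[0,T]$, so that no
uniformity of $\pi$ is needed.

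\begin{lemma}\label{lem:allocation}
Let $\pi\subset\pi'$ be partitions of $[0,T]$ and put $h_k:=2^{-k}\abs\pi_w$.
One can split $\pi'\setminus\pi$ into sets $U_{k,e}$, where $k\ge0$ and
$1\le e\le10$, and choose points $u^-<u<u^+$ for each
$u\in\pi'\setminus\pi$, so that
\begin{itemize}
\item[(i)] $w(u^-,u^+)\le h_k$ for $u\in U_{k,e}$;
\item[(ii)] each cell of the $h_k$-grid contains at most one point of $U_{k,e}$;
\item[(iii)] $A^\pi_t-A^{\pi'}_t=\sum_{u\in\pi'\setminus\pi,\,u<t}
\delta A_{u^-,u,u^+}$ for all $t\in\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_k$ consist of the first and the last point of $\pi'$ in each cell of the
$h_k$-grid, and put $\pi_k:=\pi\cup Q_0\cup\dots\cup Q_k$. Then $\pi_k=\pi'$ for
large $k$. Starting from $\pi$, insert the missing points one at a time: first
those of $\pi_0$, then those of $\pi_1$, and so on. Let $u^\pm$ be the neighbors
of $u$ at the moment of its insertion. Then (iii) holds by telescoping.

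Give the level $0$ to the points of $\pi_0\setminus\pi$. They satisfy
$w(u^-,u^+)\le h_0$, and there are at most two in each cell of the $h_0$-grid.
For $k\ge0$, give the level $k$ to the points of $\pi_{k+1}\setminus\pi_k$. Such
a point $u$ lies in a cell $J$ of the $h_k$-grid, strictly between the first and
the last point of $\pi'\cap J$. Both of these belong to $\pi_k$, so $u^\pm\in J$
and $w(u^-,u^+)\le h_k$. The cell $J$ contains at most two full cells of the
$h_{k+1}$-grid, hence meets at most four cells of that grid, and so it contains
at most eight points of $Q_{k+1}$.

In total, each cell of the $h_k$-grid contains at most ten points of level $k$.
We distribute them among $U_{k,1},\dots,U_{k,10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $k$ and $e$ as in Lemma~\ref{lem:allocation}. If the $j$th cell of the
$h_k$-grid contains a point $u\in U_{k,e}$, put $X_j:=\delta A_{u^-,u,u^+}$ and
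$[s_j,t_j]:=[u^-,u^+]$. Otherwise put $X_j:=0$. The contribution of $U_{k,e}$ to
the sum in (iii) is a partial sum of the $X_j$. Lemma~\ref{lem:scale} with
$\phi=\omega(h_k,\cdot)$ and \eqref{eq:dyadic} give
\[
  \Norm{\max_{t\in\pi}\abs{A^\pi_t-A^{\pi'}_t}}_m
  \le C\sum_{k\ge0}\frac{T_w}{h_k}\,\bar\omega_{T_w}(h_k)
  \le C\,\Phi_{T_w}(\abs\pi_w).
\]
Two partitions of $[0,t]$ can be extended to $[0,T]$ with arbitrarily fine mesh
on $[t,T]$ and then compared with a common refinement. If $\Phi_{T_w}$ is
finite, the sums $A^\pi_t$ therefore form a Cauchy net in $L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Theorem~\ref{thm:general} with $w(s,t)=t-s$; its third hypothesis is
trivial for an adapted germ. This gives the limit $\cA$, and \eqref{eq:upper}
follows on letting $\abs{\pi'}\to0$. The estimate \eqref{eq:local} is
\eqref{eq:upper} for the interval $[s,t]$ and its trivial partition.

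For \eqref{eq:localcond}, apply Lemma~\ref{lem:allocation} on $[s,t]$, with
$\pi=\{s,t\}$. There are at most $10\cdot2^k$ points of level $k$, and each
satisfies $\norm{\E_v\delta A_{u^-,u,u^+}}_m\le\omega(2^{-k}(t-s),s-v)$. We use
the triangle inequality, compare the sum over $k$ with an integral as in
\eqref{eq:dyadic}, and let $\abs{\pi'}\to0$.

For uniqueness, let $D$ be the difference between $\cA$ and another process with
the stated properties. Fix $t>0$ and put $h:=t/N$ with $N\in\mathbb N$. For some
constant $C'$ independent of $N$, Lemma~\ref{lem:scale} applies to
$X_j:=D_{(j-1)h,jh}$ for $j\le N$, and $X_j:=0$ for $j>N$, with
\[
  \phi(0):=C'\Phi_h(h),\qquad
  \phi(r):=\min\Bigl\{\phi(0),\ C'h\int_0^\infty
  \frac{\omega(y\wedge h,r)}{y^2}\dd y\Bigr\}\quad(r>0).
\]
By \eqref{eq:dilation},
$\frac Th\theta(h/T)\Phi_h(h)\le\mu\,\Phi_T(h)$. Moreover,
$\bE[\omega(y\wedge h,T\rho)\ind_{\{T\rho>h\}}]\le\bar\omega_T(y\wedge h)$.
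Hence $\norm{D_t}_m\le CC'(\mu+1)\Phi_T(h)$, which tends to $0$ as $N\to\infty$.
\end{proof}

\begin{remark}
The Hilbert structure was used only in Lemma~\ref{lem:martingale}. Let $V$ be a
separable Banach space of martingale type $\mathfrak p\in(1,2]$ (see
\cite[Section~2]{Le23}), let $1<m<\infty$, and put $p:=\min\{\mathfrak p,m\}$.
By the inequalities of Doob and Minkowski, Lemma~\ref{lem:martingale} holds with
the bound $C_{V,m}\,x^{1/p}a$. Hence Theorem~\ref{thm:general} and
Theorem~\ref{thm:main}(a) hold in $V$, with $\theta(x):=\min\{1,x^{1-1/p}\}$ and
constants depending on $V$ and $m$. The proofs are the same, with $\mu=1$ and
$q=p/(p-1)$.
\end{remark}

\section{Proof of the main theorem: optimality}\label{sec:lower}

After rescaling time we may assume $T=1$, and we write $\bar\omega$ for
$\bar\omega_1$. Martingales living on different scales are typically almost
orthogonal, whereas $\Phi_1$ is a plain sum over scales. We therefore construct
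martingales that saturate Lemma~\ref{lem:martingale} on every scale, and that
all correlate positively with one test variable. Let $m':=m/(m-1)$.

\begin{lemma}\label{lem:blocks}
There is an absolute constant $c_0>0$ with the following property. On a suitable
filtered probability space there are a random variable $Z\ge0$ with
$\norm Z_{m'}\le1$ and, for each $\ell\in\{\frac12,\frac14,\dots\}$, a real
martingale $(\cM^\ell_t)_{t\in[0,1]}$ starting from $0$, such that
\begin{itemize}
\item[(i)] $\norm{\cM^\ell_{s,t}}_m\le((t-s)/\ell)^{1/4}$ whenever
$0\le t-s\le\ell$;
\item[(ii)] $t\mapsto\E[Z\cM^\ell_t]$ is non-decreasing, and it increases by at
least $c_0\theta(\ell)$ on each interval $[j\ell,(j+1)\ell]$, $0\le j<1/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The case $1\le m<2$.} Let $\mathsf N$ be a Poisson process of rate one,
and put
\[
  Z:=\ind_{\{\mathsf N_1=0\}},\qquad
  \cM^\ell_t:=\tfrac12\ell^{-1/m}(t-\mathsf N_t).
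\]
Interpolation between the first and second moments gives
$\E\abs{\mathsf N_h-h}^m\le(2h)^{2-m}h^{m-1}\le2h$, which proves (i). Moreover
$\E[Z\cM^\ell_t]=\frac1{2e}\ell^{-1/m}t$, which proves (ii).

\emph{The case $m\ge2$.} Let $W$ be a Brownian motion, let
$\lambda:=\sqrt{m-1}$, and let $\QQ$ have the density
$\exp(\lambda W_1-\lambda^2/2)$ with respect to $\PP$. This density has
$L_{m'}$-norm $\exp((m'-1)\lambda^2/2)=e^{1/2}$, and we put
$Z:=e^{-1/2}\,\mathrm d\QQ/\mathrm d\PP$. Fix an absolute constant $R$ such that
the $\frac14$-H\"older seminorm on $[0,1]$ of a standard Brownian motion is
smaller than $R-1$ with probability at least $\frac12$.

Given $\ell$ and $j$, put $\sigma:=\max\{1,\lambda\sqrt\ell\}$ and
\[
  Y_x:=\frac{W_{(j+x)\ell}-W_{j\ell}}{\sigma\sqrt\ell},\qquad x\in[0,1].
\]
The $\frac14$-H\"older seminorm of $Y$ on $[0,x]$ is continuous in $x$ and
vanishes at $0$, because $Y$ is $\frac13$-H\"older continuous. Let $\tau$ be the
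first $x$ at which it equals $R$, with $\tau:=1$ if there is none. Define
$\cM^\ell$ successively on the intervals $[j\ell,(j+1)\ell]$ by
\[
  \cM^\ell_{(j+x)\ell}-\cM^\ell_{j\ell}:=\frac{Y_{x\wedge\tau}}{2R}.
\]
This is a $\PP$-martingale. An interval of length at most $\ell$ is covered by
two of these intervals, so (i) holds even in $L_\infty$.

By Girsanov's theorem, $Y_x=\sigma^{-1}B_x+\theta(\ell)x$, where $B$ is a
$\QQ$-Brownian motion. Since $\sigma\ge1\ge\theta(\ell)$, we have
$\QQ(\tau=1)\ge\frac12$. Optional stopping shows that
$\E_\QQ Y_{x\wedge\tau}=\theta(\ell)\,\E_\QQ[x\wedge\tau]$. This is
non-decreasing in $x$, and at least $\theta(\ell)/2$ for $x=1$, which proves
(ii).
\end{proof}

We now build the germ. Fix $\eta\in(0,1]$, and put $h_n:=2^{-n}\eta$ and
$r_k:=2^{-k}$ for $n,k\ge0$. First we define processes whose memory is shorter
than $r_k$. With $\ell:=r_k/4$, let
\[
  \xi_k(x):=0\quad(x<\ell),\qquad
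  \xi_k(x):=\cM^\ell_{(j-1)\ell,\,j\ell}\quad(j\ell\le x<(j+1)\ell,\ j\ge1).
\]
Then $\xi_k$ is adapted, $\norm{\xi_k(x)}_m\le1$, and $\E_v\xi_k(x)=0$ if
$x-v\ge r_k$. We mix these processes with the non-negative weights
\[
  b_{n,0}:=\omega(h_n,r_0),\qquad
  b_{n,k}:=\omega(h_n,r_k)-\omega(h_n,r_{k-1})\quad(k\ge1).
\]
Let $\ell_n$ be the power of $2$ in $[h_n/2,h_n)$, and put
\begin{equation}\label{eq:G}
  G^n_t:=\omega(h_n,0)\,\cM^{\ell_n}_t
  +\frac1{h_n}\sum_{k:\,r_k\ge h_n/2}b_{n,k}\int_0^t\xi_k(x)\dd x .
\end{equation}
The germ is given by the finite sums
\begin{equation}\label{eq:germ}
  A_{s,t}:=\sum_{n\ge0}\ind_{\{t-s<h_n\}}\,G^n_{s,t},\qquad s<t .
\end{equation}

\begin{lemma}\label{lem:hasmodulus}
The germ $A/42$ is adapted and has modulus $\omega$.
\end{lemma}

\begin{proof}
Adaptedness is clear. Let $0<y-x<h_n$. Each half of $[x,y]$ has length at most
$\ell_n$, and $2\ell_n\ge h_n$. Lemma~\ref{lem:blocks}(i) and
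$\sum_kb_{n,k}\le\omega(h_n,0)$ therefore give
\[
  \norm{G^n_{x,y}}_m\le3\,\omega(h_n,0)\Bigl(\frac{y-x}{h_n}\Bigr)^{1/4}.
\]
If $v<x$, then $\E_v$ annihilates the martingale increment and all terms with
$r_k\le x-v$. The remaining weights telescope:
$\sum_{k:\,r_k>x-v}b_{n,k}\le\omega(h_n,x-v)$. Hence
\[
  \norm{\E_vG^n_{x,y}}_m\le\omega(h_n,x-v)\,\frac{y-x}{h_n}.
\]
The terms of \eqref{eq:germ} with $h_n>t-s$ cancel in the defect, so that
\[
  \delta A_{s,u,t}=-\sum_{n:\,u-s<h_n\le t-s}G^n_{s,u}
  -\sum_{n:\,t-u<h_n\le t-s}G^n_{u,t}.
\]
In both sums $\omega(h_n,\cdot)\le\omega(t-s,\cdot)$. For every $z>0$ we have
$\sum_{n:\,h_n>z}(z/h_n)^{1/4}\le(1-2^{-1/4})^{-1}<7$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:correlation}
The function $\gamma_n(t):=\E[ZG^n_t]$ is non-decreasing, $\gamma_n(0)=0$, and
\[
  \gamma_n(\tfrac12)\ge\frac{c_0}{12}\,\frac{\bar\omega(h_n)}{h_n}.
\]
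\end{lemma}

\begin{proof}
Monotonicity follows from Lemma~\ref{lem:blocks}(ii). The same property gives
\[
  \E[Z\cM^{\ell_n}_{1/2}]\ge\frac{c_0\theta(\ell_n)}{2\ell_n}
  \ge\frac{c_0\theta(h_n)}{4h_n},\qquad
  \int_0^{1/2}\E[Z\xi_k(x)]\dd x\ge\frac{c_0}4\theta(r_k/4)
  \ge\frac{c_0}{12}\theta(2r_k).
\]
It is thus enough to prove that
\begin{equation}\label{eq:layer}
  \bar\omega(h_n)\le\theta(h_n)\,\omega(h_n,0)
  +\sum_{k:\,r_k\ge h_n/2}b_{n,k}\,\theta(2r_k).
\end{equation}
Given $r\in(h_n,1]$, choose $j$ with $r_j<r\le2r_j$. Then $r_j>h_n/2$, and
\[
  \omega(h_n,r)\le\omega(h_n,r_j)=\sum_{k\le j}b_{n,k}
  \le\sum_{k:\,r_k\ge h_n/2}b_{n,k}\ind_{\{r\le2r_k\}}.
\]
Integration with respect to $\mathrm d\theta(r)$ over $(h_n,1]$ yields
\eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Lemma~\ref{lem:hasmodulus}, it suffices to consider the germ \eqref{eq:germ}.
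Its Riemann sum along the uniform partition of mesh $1/j$ is
$\sum_{n:\,h_n>1/j}G^n_1$.

Assume \eqref{eq:Dini}. By part (a), these sums converge to $\cA_1$ in $L_m$, so
$\E[Z\cA_1]=\sum_n\gamma_n(1)$. Put $N:=\lfloor1/\eta\rfloor$, so that
$N\eta>\frac12$, and let $\pi:=\{0,\eta,\dots,N\eta\}\cup\{1\}$. The germ
vanishes on intervals of length $\eta$, whence
$\E[ZA^\pi_1]\le\sum_n(\gamma_n(1)-\gamma_n(N\eta))$. By H\"older's inequality,
Lemma~\ref{lem:correlation} and \eqref{eq:dyadic},
\[
  \norm{\cA_1-A^\pi_1}_m\ge\E[Z(\cA_1-A^\pi_1)]
  \ge\sum_{n\ge0}\gamma_n(\tfrac12)\ge\frac{c_0}{24}\Phi_1(\eta).
\]
This proves (b).

Now suppose that \eqref{eq:Dini} fails, and take $\eta=1$. The $N$th dyadic
Riemann sum is $S_N=\sum_{n<N}G^n_1$. With $c_1:=c_0/12$,
\[
  \E[ZS_N]\ge c_1\Sigma_N,\qquad
  \Sigma_N:=\sum_{n<N}2^n\bar\omega(2^{-n})\to\infty .
\]
If $m<2$, then $S_N$ is constant on the event $\{\mathsf N_1=0\}$, where it
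equals $e\,\E[ZS_N]$. So $S_N\to\infty$ with probability at least $1/e$.

Let $m\ge2$. We have $S_0=0$, and $S_n-S_{n+1}$ is a sum of one defect for each
dyadic interval of length $2^{-n}$. Lemma~\ref{lem:scale} gives
$\norm{S_N}_2\le\norm{S_N}_m\le C\Sigma_N$. Since $\E Z\le1$ and $Z\in L_4$,
\[
  c_1\Sigma_N\le\E[ZS_N]\le\tfrac12c_1\Sigma_N
  +C\Sigma_N\norm Z_4\,\PP\bigl(S_N>\tfrac12c_1\Sigma_N\bigr)^{1/4}.
\]
Thus $\PP(S_N>\frac12c_1\Sigma_N)$ stays bounded away from zero for large $N$,
which proves (c).
\end{proof}

\section{Integration along fractional stable motions}\label{sec:stable}

For a fractional Brownian motion $B$ with $H>\frac12$, Matsuda and Perkowski
\cite[Proposition~3.3]{MP} showed that the sums $\sum f(B_s)\cdot B_{s,t}$
converge for every bounded measurable $f$. We prove the corresponding result for
heavy-tailed noise. The increments now have infinite variance, so a sewing lemma
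that needs $m\ge2$ does not apply to this germ.

Let $\fa\in(1,2)$ and let $\cL$ be a two-sided isotropic $\fa$-stable L\'evy
process in $\R^d$, normalized by
$\E\exp(i\int k\cdot\mathrm d\cL)=\exp(-\int\abs{k(x)}^\fa\dd x)$. Let $\cF_t$
be generated by its increments up to time $t$. For $H\in(1/\fa,1)$, the
\emph{linear fractional stable motion} \cite[Section~7.4]{ST} is
\[
  X_t:=\int_\R K(t,x)\dd\cL_x,\qquad
  K(t,x):=(t-x)_+^{H-1/\fa}-(-x)_+^{H-1/\fa}.
\]
For scalar $k$, the integral $\int k\dd\cL$ has the law of
$\norm k_{L_\fa(\R)}\cL_1$, and $\cL_1$ has moments of all orders below $\fa$.

\begin{proposition}\label{prop:stable}
Let $\fa\in(1,2)$, $H\in(1/\fa,1)$ and $m\in[1,\fa)$, and let
$f\colon\R^d\to\R^d$ be bounded and Borel measurable. For every $\tau\ge0$, the
sums $\sum_{[s,t]\in\pi}f(X_s)\cdot X_{s,t}$ over partitions of $[0,\tau]$
converge in $L_m$ as $\abs\pi\to0$. The limit
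$\int_0^\tau f(X_r)\cdot\mathrm dX_r$ has a continuous modification, and
\[
  \Norm{\int_s^tf(X_r)\cdot\mathrm dX_r}_m
  \lesssim_{\fa,H,m,d}\norm f_\infty(t-s)^H .
\]
\end{proposition}

We use the fact that stable vectors are mixtures of Gaussian vectors, together
with the following estimate, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gauss}
Let $G_0,G_1,G_2$ be centered, jointly Gaussian vectors in $\R^d$ with
$\E[G_jG_k^\top]=c_{jk}I_d$. Put $\sigma_j:=\sqrt{c_{jj}}$ and assume
$\sigma_0>0$. For $y_0,y_1,y_2\in\R^d$, put $\Xi_j:=y_j+G_j$ and
$z:=\abs{y_1}+\abs{y_2}+\sigma_1+\sigma_2$. Then
\[
  \bigl\lvert\E\bigl[(f(\Xi_0+\Xi_1)-f(\Xi_0))\cdot\Xi_2\bigr]\bigr\rvert
  \lesssim_d\norm f_\infty\,z\min\{1,z/\sigma_0\}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We may assume that $\norm f_\infty\le1$ and $1/H<m<\fa$. Choose $\beta$ with
$1<\beta<\fa\min\{H,1/m\}$ and put $b:=\beta/H\in(1,\fa)$. The germ
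$A_{s,t}:=f(X_s)\cdot X_{s,t}$ is adapted and satisfies
\[
  \norm{A_{s,t}}_m\lesssim(t-s)^H,\qquad
  \delta A_{s,u,t}=-(f(X_u)-f(X_s))\cdot X_{u,t}.
\]

Fix $0\le v<s<u<t$, and write $h:=t-s$ and $r:=s-v$. Consider the kernels
\[
  k_0:=K(s,\cdot),\qquad k_1:=K(u,\cdot)-K(s,\cdot),\qquad
  k_2:=K(t,\cdot)-K(u,\cdot).
\]
Scaling and the mean value theorem give, for $j=1,2$,
\begin{equation}\label{eq:kernels}
  \norm{k_0}_{L_\fa(v,\infty)}\asymp r^H,\qquad
  \norm{k_j}_{L_\fa(\R)}\lesssim h^H,\qquad
  \norm{k_j}_{L_\fa(-\infty,v)}\lesssim h\,r^{H-1}.
\end{equation}
Split $\int k_j\dd\cL=Y_j+G_j$ into the integrals over $(-\infty,v]$ and
$(v,\infty)$. The $Y_j$ are $\cF_v$-measurable, and $(G_0,G_1,G_2)$ is
independent of $\cF_v$.

Let $S$ be a subordinator with $\E e^{-\lambda S_1}=e^{-(2\lambda)^{\fa/2}}$.
Comparing characteristic functions, we see that $(G_0,G_1,G_2)$ has the law of a
vector which, given $S$, is Gaussian as in Lemma~\ref{lem:gauss} with
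$c_{jk}=\int_v^\infty k_jk_k\dd S$. The random standard deviation $\sigma_j$ has
the law of $\norm{k_j}_{L_\fa(v,\infty)}\sqrt{S_1}$, and $\sqrt{S_1}$ has finite
moments of every order in $(-\infty,\fa)$.

The function $\varphi(z):=z\min\{1,z/\sigma_0\}$ satisfies
$\varphi(z+z')\le4\varphi(z)+4\varphi(z')$, and
$\varphi(z)\le z^\gamma\sigma_0^{1-\gamma}$ for every $\gamma\in[1,2]$. We apply
Lemma~\ref{lem:gauss} with $y_j=Y_j$ frozen and then average over $S$. Taking
$\gamma=\beta$ for the past and $\gamma=b$ for the future, we obtain
\[
  \abs{\E_v\delta A_{s,u,t}}
  \lesssim(\abs{Y_1}+\abs{Y_2})^\beta\,\E[\sigma_0^{1-\beta}]
  +\E[(\sigma_1+\sigma_2)^b\sigma_0^{1-b}].
\]
Since $m\beta<\fa$ and $b<\fa$, H\"older's inequality and \eqref{eq:kernels}
give
\[
  \norm{\E_v\delta A_{s,u,t}}_m
  \lesssim(h\,r^{H-1})^\beta r^{H(1-\beta)}+h^{Hb}r^{H(1-b)}
  =2\,h^\beta r^{H-\beta}.
\]

Thus \eqref{eq:MP} holds with $\beta_1=\beta$, $\alpha=\beta-H$, $\beta_2=H$ and
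$M=0$. Here $p=m$. The last inequality in \eqref{eq:range} reads $q(1-H)<1$,
which is equivalent to $H>1/m$. So \eqref{eq:range} holds, and the sums converge
by Corollary~\ref{cor:power}.

The germ has a modulus that is a multiple of $h^H\min\{1,(h/r)^{\beta-H}\}$.
This is homogeneous of degree $H$, so $\Phi_\tau(\tau)=\tau^H\Phi_1(1)$, and the
moment bound follows from \eqref{eq:local}. Since $Hm>1$, Kolmogorov's criterion
provides a continuous modification.
\end{proof}

\appendix
\section{Proofs of technical results}\label{app}

\subsubsection*{Proof of Lemma~\ref{lem:martingale}}
Let $m\ge2$, so that $x\theta(1/x)=\min\{x,\sqrt{(m-1)x}\}$. The bound $xa$ is
the triangle inequality. For the other bound, let $\E[Y\vert X]=0$ with $X$ not
identically zero, and put $g(t):=\E\abs{X+tY}^m$. Then $g\ge g(0)>0$ and
$g'(0)=0$. By H\"older's inequality,
\[
  g''(t)\le m(m-1)\,\E[\abs{X+tY}^{m-2}\abs Y^2]
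  \le m(m-1)\,g(t)^{1-2/m}\norm Y_m^2 .
\]
Hence $(g^{2/m})''\le\frac2mg^{2/m-1}g''\le2(m-1)\norm Y_m^2$, and so
\[
  \norm{X+Y}_m^2\le\norm X_m^2+(m-1)\norm Y_m^2 .
\]
This is also true for $X=0$. Induction gives
$\norm{\sum_id_i}_m^2\le(m-1)na^2$, and Doob's inequality costs a factor at most
$2$.

Let $1\le m\le2$, so that $x\theta(1/x)=x^{1/m}$. Put
$\Delta_1:=\E[\,\cdot\,\vert\cG_1]$ and
$\Delta_i:=\E[\,\cdot\,\vert\cG_i]-\E[\,\cdot\,\vert\cG_{i-1}]$ for $i\ge2$. Let
$J$ be a random index at which the maximum in the statement is attained. The
linear map $(f_i)_{i\le n}\mapsto\sum_{i\le J}\Delta_if_i$, from
$\ell_p(L_p(\PP;V))$ to $L_p(\PP;V)$, has norm at most $2$ for $p=1$ by the
triangle inequality. It has norm at most $2$ for $p=2$ by Doob's inequality and
orthogonality. Both bounds persist when $V$ is complexified, so the
Riesz--Thorin theorem gives the same bound for $p=m$. It remains to take
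$f_i=d_i$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:power}}
We may assume $T=1$. A germ satisfies \eqref{eq:MP} if and only if it has the
modulus
\[
  \omega(h,r):=
  \begin{cases}
    \Gamma_2h^{\beta_2},&r=0\text{ or }r<Mh,\\
    \min\{\Gamma_2h^{\beta_2},\Gamma_1r^{-\alpha}h^{\beta_1}\},&\text{otherwise}.
  \end{cases}
\]
The lags $r\le\max\{1,M\}h$ contribute a term of order $h^{\beta_2+1/q}$ to
$\bar\omega_1(h)$. Therefore, as $h\to0$,
\[
  \bar\omega_1(h)\asymp h^{\beta_2+1/q}
  +\int_h^1\min\{h^{\beta_2},r^{-\alpha}h^{\beta_1}\}\,r^{1/q-1}\dd r .
\]

If $\beta_1\le\beta_2$, the right side has order $h^{\beta_2}$, and
\eqref{eq:Dini} means $\beta_2>1$. This agrees with the claim, because
\eqref{eq:range} then implies $\beta_2>1$.

Let $\beta_1>\beta_2$. Put $r_*:=\max\{h,h^{(\beta_1-\beta_2)/\alpha}\}$, with
$r_*:=h$ if $\alpha=0$. Then
\[
  \bar\omega_1(h)\asymp h^{\beta_2}r_*^{1/q}
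  +h^{\beta_1}\int_{r_*}^1r^{1/q-\alpha-1}\dd r .
\]
The second term has order $h^{\beta_1}$ if $\alpha<1/q$, and order
$h^{\beta_1}\log(1/h)$ if $\alpha=1/q$. If $\alpha>1/q$, it has order
$h^{\beta_1}r_*^{1/q-\alpha}$, which lies between $h^{\beta_1}$ and the first
term. Hence $\bar\omega_1(h)\asymp h^{1+\zeta}$, with an additional factor
$\log(1/h)$ exactly when $\alpha=1/q$ and $\beta_1\le\beta_2+1/q$.

So \eqref{eq:Dini} is equivalent to $\zeta>0$, that is, to \eqref{eq:range},
which is automatic if $\beta_1>\beta_2>1$. When $\zeta>0$ we have
$\Phi_1(\eta)\asymp\bar\omega_1(\eta)/\eta$. All assertions now follow from
Theorem~\ref{thm:main}. \qed

\subsubsection*{Proof of Lemma~\ref{lem:gauss}}
The bound $\norm f_\infty z$ is clear, so we assume $z\le\sigma_0/2$. Then
$\Xi_0$ and $\Xi_0+\Xi_1$ have densities, and by mollification we may take $f$
smooth with bounded derivatives. The expectation in question equals
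\[
  \sum_{i,l=1}^d\int_0^1
  \E\bigl[\partial_if^l(y_0+\lambda y_1+G_0+\lambda G_1)\,\Xi_1^i\Xi_2^l\bigr]
  \dd\lambda .
\]
Fix $\lambda$. The vector $G:=G_0+\lambda G_1$ has covariance $\sigma^2I_d$ with
$\sigma\ge\sigma_0/2$. For $j=1,2$, write $\Xi_j=\kappa_jG+\Xi_j'$, where
$(\Xi_1',\Xi_2')$ is independent of $G$ and $\abs{\kappa_j}\le\sigma_j/\sigma$.
Gaussian integration by parts in $G^i$ turns the integrand into
\[
  \E\Bigl[f^l(y_0+\lambda y_1+G)
  \bigl(\sigma^{-2}G^i\,\Xi_1^i\Xi_2^l-\kappa_1\Xi_2^l
  -\ind_{\{i=l\}}\kappa_2\Xi_1^i\bigr)\Bigr].
\]
By H\"older's inequality, this is $\lesssim\norm f_\infty z^2/\sigma_0$ in
absolute value. \qed

\end{document}
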